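\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\nn}{\mathbf n}
\newcommand{\cc}{\mathsf c}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{Stable monopoles for $SU(3)$ and $SU(5)$ Yang--Mills--Higgs systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider spherically symmetric monopoles of unit charge in Yang--Mills--Higgs theories whose unbroken gauge group is non-abelian. We construct solutions with monotone profiles and prove that they are linearly stable under all perturbations. For $SU(3)\to U(2)$ this holds for every renormalizable potential with massive Higgs fields. For the grand unified $SU(5)$ monopole it holds in an explicit range of ratios of the Higgs masses. In both cases the ratio of the Higgs mass scale to the vector boson mass is arbitrary. The proof reduces the second variation to its radial and dipole modes, which are cooperative systems in suitable variables.
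\end{abstract}

\section{Introduction}

This paper concerns finite-energy solutions in $\RR^3$ of the Yang--Mills--Higgs equations with gauge group $SU(N)$, $N=3$ or $5$:
\begin{equation}\label{eqns}
d_A^*F=[\Phi,D\Phi],\qquad D^*D\Phi+\nabla V(\Phi)=0 .
\end{equation}
Here $A$ is an $\mathfrak{su}(N)$-valued one-form, $F=dA+A\wedge A$, $\Phi$ is traceless Hermitian, and $D\Phi=d\Phi+[A,\Phi]$. Solutions are critical points of
\[
E(A,\Phi)=\int_{\RR^3}\tfrac12|F|^2+\tfrac12|D\Phi|^2+V(\Phi),\qquad |X|^2=\tr X^*X .
\]
The potential $V$ is an invariant polynomial of degree at most four. It vanishes together with its gradient at the vacuum
\[
\Phi_\infty=\diag(2,-1,-1)\quad(N=3),\qquad \Phi_\infty=\diag(2,2,2,-3,-3)\quad(N=5).
\]
Such a potential is determined by the Higgs masses. Their squares $m_0^2$, $m_3^2$ and (for $N=5$) $m_8^2$ are the eigenvalues of $V''(\Phi_\infty)$ on the singlet, triplet and octet of the unbroken group. Formulas are given at the end of this section. Our hypothesis is
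\begin{equation}\tag{H}
\begin{aligned}
N=3:&\quad V\ge0,\quad m_0,m_3>0;\\
N=5:&\quad 0<m_8<m_3\le 2m_8,\quad m_8^2\le m_0^2\le \tfrac15(9m_3^2-4m_8^2).
\end{aligned}
\end{equation}
For $N=3$ this only says that $\Phi_\infty$ is a true vacuum with massive Higgs fields. For $N=5$ the bound $m_3\le2m_8$ is necessary for a true vacuum, and the condition on $m_0$ holds in particular when $m_8\le m_0\le m_3$. The overall size of the masses is not restricted.

Let $r=|x|$ and $\nn=\frac1r\left(\begin{smallmatrix}x_3&x_1-ix_2\\x_1+ix_2&-x_3\end{smallmatrix}\right)$. The symmetric $SU(5)$ monopole of unit charge \cite{DT} has the form
\begin{equation}\label{ansatz}
\begin{gathered}
A=\diag\big(0,0,\tfrac12(1-K)\,\nn\,d\nn,0\big),\qquad \Phi=\diag\big(u,u,\,s+\tfrac12h\nn,\,z\big),\\
s=\tfrac16(t-4u),\qquad z=-\tfrac13(t+2u),
\end{gathered}
\end{equation}
where $K$ and $f=(h,t,u)$ depend only on $r$. For $N=3$ we delete the first two rows and columns and omit $u$ from all formulas. The middle block of $\Phi$ has eigenvalues $y_\pm=s\pm h/2$. We regard $V$ as a function of $f$, and we use the norm $|f|^2=h^2+\frac13t^2+\frac{20}3u^2$. Then
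\begin{equation}\label{radenergy}
E=\pi\int_0^\infty\Big[2K'^2+\frac{(1-K^2)^2}{r^2}+r^2|f'|^2+2h^2K^2+4r^2V(f)\Big]dr ,
\end{equation}
and \eqref{eqns} becomes
\begin{equation}\label{radeq}
\left.\begin{gathered}
K''=\frac{K(K^2-1)}{r^2}+h^2K,\qquad
\Delta_rf=\FF(r,f):=\Big(\frac{2K^2h}{r^2}+2V_h,\ 6V_t,\ \frac3{10}V_u\Big),\\
K(0)=1,\qquad K(\infty)=0,\qquad f(\infty)=f_\infty ,
\end{gathered}\right\}
\end{equation}
with $\Delta_r=\partial_r^2+\frac2r\partial_r$. The limit $f_\infty$ is $(5,5,2)$ for $N=5$ and $(3,3)$ for $N=3$. We call a smooth finite-energy solution of this form \emph{ordered} if
\[
0<K<1\quad\text{and}\quad u>y_+>y_->z\qquad\text{for all }r>0 .
\]

We first construct the monopole.

\begin{prop}\label{exist}
Assume {\rm(H)}. There is an ordered solution of \eqref{radeq} which minimizes \eqref{radenergy} among all profiles with $f(\infty)=f_\infty$ and with $f$ in the polytope $\Pi$ of Section~2. For $r>0$ it satisfies $K'<0$ and $h'>0$. If $N=5$, then $t'>0$ and $u'<0$. If $N=3$, then $t'$ has the sign of $m_3-m_0$.
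\end{prop}

The second variation of $E$ in the direction $X=(a,\psi)$ is
\begin{equation}\label{Q}
Q(X)=\int_{\RR^3}|d_Aa|^2+2\langle F,a\wedge a\rangle+|D\psi+[a,\Phi]|^2+2\langle D\Phi,[a,\psi]\rangle+V''(\Phi)(\psi,\psi).
\end{equation}
The solution is \emph{linearly stable} if $Q\ge0$ on $H^1(\RR^3)$. This excludes exponentially growing modes of the linearized evolution. The gauge modes $(D\xi,[\Phi,\xi])$ and the translation modes $T_e=(\iota_eF,D_e\Phi)$, $e\in\RR^3$, solve the linearized equations. Our main result is the following.

\begin{theorem}\label{stable}
Assume {\rm(H)}, and let $(A,\Phi)$ be the monopole of Proposition~\ref{exist}.
\begin{enumerate}
\item[\bf(i)] $Q(X)\ge0$ for every $X\in H^1(\RR^3)$, with no symmetry assumed.
\item[\bf(ii)] If $X\in H^1(\RR^3)$ is smooth and $Q(X)=0$, then on $\RR^3\setminus\{0\}$ it is the sum of a translation mode, a gauge mode and a variation of the profiles $(K,f)$.
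\end{enumerate}
\end{theorem}

The scope of the theorem is as follows. For $SU(3)$ it settles linear stability for all couplings. For $SU(5)$ it does not: we leave open the mass ratios outside (H). Even there, Proposition~\ref{reduction} reduces the stability of an ordered solution to three one-dimensional quadratic forms. We do not prove uniqueness of the profile, nondegeneracy in the radial directions, or global minimality.

\medskip

The proof has two parts. The first uses only that the solution is ordered. In the modes charged under the unbroken group, and in those of odd parity, a gauge transformation removes the components of $a$ that make the Yang--Mills Hessian indefinite. The cost of this transformation is paid by the Higgs terms. An explicit identity then bounds every even mode of angular momentum $j\ge2$ from below by a mode with $j=1$. The second part uses (H). In the coordinates $(h,t,u)$ the potential is cooperative on $\Pi$, after changes of sign. This gives monotonicity, and it makes $T_e$ the ground state of the gauge-fixed $j=1$ problem.

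\medskip

Topology prevents a monopole from decaying to the vacuum, but it does not prevent a symmetric solution from being a saddle point. Brandt and Neri \cite{BN} found instabilities of non-abelian monopoles by examining their long-range field; see \cite{ZHR} for a survey. Their criterion admits the unit charge and gives no information on the core. Gardner and Harvey \cite{GH} used the forces between $SU(5)$ monopoles to study the stability of multiply charged ones. Symmetric $SU(3)$ monopoles go back to \cite{COFN}, and $SU(5)$ profiles were computed numerically in \cite{BH}.

The closest work on the full Hessian concerns $SU(2)$. Stuart \cite{St} proved nondegeneracy when $V=0$, and Androulakis and Dostoglou \cite{AD} treated small potentials; see also \cite{Bad}. Baacke \cite{Ba} checked stability numerically. We know of no earlier proof of stability with $V\ne0$ and a non-abelian unbroken group.

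Several techniques come from the theory of vortices. The comparison of higher modes with the translation mode appears in \cite{Mi}, and for ungauged monopoles in \cite{AU}. Gustafson and Sigal \cite{GS} combined it with a Perron--Frobenius argument for the gauge-fixed Hessian of magnetic vortices. To deduce monotonicity from radial stability we adapt the argument of Alama, Bronsard and Mironescu \cite{ABM} and of Alama and Gao \cite{AG}.

\subsection*{The grand unified potential}

We have scaled the gauge coupling and the vacuum expectation value so that the heavy vector bosons have mass $N$. Put $S=\tr\Phi^2$. For $N=5$, the general potential with positive masses can be written as
\begin{equation}\label{V5}
V=\frac{\lambda_1}4(S-30)^2+\tr P(\Phi)-\tr P(\Phi_\infty),\qquad P'(y)=\lambda_2(y-2)(y+3)(y-\nu),
\end{equation}
where
\[
m_8^2=5\lambda_2(2-\nu),\qquad m_3^2=5\lambda_2(3+\nu),\qquad m_0^2=\tfrac15(2m_8^2+3m_3^2)+60\lambda_1 .
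\]
Since $V(-\Phi_\infty)=20\lambda_2(1-\nu)$, a true vacuum requires $\nu\le1$, that is, $m_3\le2m_8$. The usual even potential has $\nu=1$, $\lambda_2>0$ and $\lambda_1/\lambda_2>-\frac7{30}$. For it, (H) reads $-\frac3{20}\le\lambda_1/\lambda_2\le\frac3{10}$.

For $N=3$ we have $\tr\Phi^4=S^2/2$, so the general potential is
\begin{equation}\label{V3}
V=\frac{\lambda_1}4(S-6)^2+\tr P(\Phi)-\tr P(\Phi_\infty),\qquad P'(y)=-\lambda_3(y-2)(y+1),
\end{equation}
with $m_3^2=3\lambda_3$ and $m_0^2=12\lambda_1-\lambda_3$.

\section{Existence and monotonicity}

We begin with the sign structure of the potential. Fix a large number $L$, and define the polytope $\Pi$ and signs $(\epsilon_h,\epsilon_t,\epsilon_u)$ by
\[
\begin{array}{lll}
N=5:&\Pi=\{0\le h\le t\le5,\ 2\le u\le L\},&(+,+,-);\\
N=3,\ m_0<m_3:&\Pi=\{0\le h\le t\le3\},&(+,+);\\
N=3,\ m_0>m_3:&\Pi=\{0\le h\le3\le t\le L\},&(+,-).
\end{array}
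\]
In the remaining case $N=3$, $m_0=m_3$, we take $\Pi=[0,3]\times\{3\}$ and $\epsilon_h=+$. Then $h$ is the only free coordinate, and ``interior'' is understood relative to the segment.

\begin{lemma}\label{coop}
Assume {\rm(H)}. Then $V\ge0$, and the following hold.
\begin{enumerate}
\item[\rm(a)] For distinct free coordinates, $\epsilon_i\epsilon_jV_{ij}<0$ in the interior of $\Pi$.
\item[\rm(b)] If $l\ge0$ is one of the affine inequalities defining $\Pi$, then $dl(\FF)\le0$ on $\Pi\cap\{l=0\}$, for any value of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=5$. Hypothesis (H) gives
\[
\lambda_2>0,\qquad -\tfrac12<\nu\le1,\qquad \lambda_1\ge-\tfrac1{20}\lambda_2(1+2\nu)\ge-\tfrac3{20}\lambda_2 .
\]
The potential is affine in $(\lambda_1,\nu)$ and nondecreasing in $\lambda_1$. So it suffices to check $V\ge0$ at the two points $(0,-\frac12)$ and $(-\frac3{20}\lambda_2,1)$. At the first, $V=\frac{\lambda_2}4\tr(\Phi-2)^2(\Phi+3)^2$. At the second, the classical inequality $\tr\Phi^4\ge\frac7{30}S^2$ for traceless Hermitian $5\times5$ matrices \cite{Li} gives $V\ge\lambda_2(\frac7{120}-\frac3{80})(S-30)^2\ge0$. The same inequality shows that the quartic part of $V$ is positive definite.

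Since $S=\frac12h^2+\frac16t^2+\frac{10}3u^2$, differentiation of \eqref{V5} gives
\begin{equation}\label{mixed}
V_{ht}=-\frac h6\,l_1,\qquad V_{hu}=\frac{2h}3\,l_2,\qquad V_{tu}=\frac{\lambda_2}6(t^2-h^2)+\frac{2t}9\,l_2,
\end{equation}
where $l_1=\lambda_2(\nu-1-3s)-\lambda_1t$ and $l_2=\lambda_2(\nu-1-3s)+5\lambda_1u$. In terms of the masses,
\begin{align*}
l_1&=\tfrac1{12}\big[\tfrac15(9m_3^2-4m_8^2)-m_0^2\big]+2\lambda_2(u-2)+(\tfrac12\lambda_2+\lambda_1)(5-t),\\
l_2&=\tfrac16\big[m_0^2-m_8^2\big]+(2\lambda_2+5\lambda_1)(u-2)+\tfrac12\lambda_2(5-t).
\end{align*}
The square brackets are nonnegative, and the coefficients of $u-2$ and $5-t$ are positive. This proves (a).

For (b), we have $V_h=0$ at $h=0$, because $V$ is even in $h$. Also
\[
6V_t-2V_h=2\big(P'(y_-)-P'(z)\big)+\lambda_1(S-30)(t-h),\qquad y_--z=\tfrac12(t-h).
\]
Hence $d(t-h)(\FF)=-2K^2h/r^2$ on the face $t=h$. Integrating \eqref{mixed} from $f_\infty$ along coordinate segments in $\Pi$ gives $V_t\ge0$ on $t=5$ and $V_u\le0$ on $u=2$. Finally, $V_u>0$ on $u=L$ if $L$ is large.

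For $N=3$, \eqref{V3} gives
\[
V_{ht}=\tfrac16h(\lambda_1t-\lambda_3),\qquad \lambda_1>0,\qquad 3\lambda_1-\lambda_3=\tfrac14(m_0^2-m_3^2).
\]
This proves (a). The faces $h=0$, $t=h$ and $t=L$ are treated as before. On the faces $t=3$ and $h=3$ we integrate $V_{ht}$ from $f_\infty$.
\end{proof}

When $N=3$ and $m_0=m_3$, a direct computation gives
\begin{equation}\label{equal}
V_t=V_{ht}=0,\qquad V_{tt}=\lambda_3\big(\tfrac14+\tfrac1{36}h^2\big)>0\qquad\text{on }\Pi .
\end{equation}
Thus variations of $t$ decouple and contribute a positive definite term to each quadratic form below. We omit them in this case.

For a variation $\varphi$ of $f$ with $h$-component $\eta$, put
\[
\HH(\varphi)=r^2|\varphi'|^2+2r^2V''(f)(\varphi,\varphi)+2K^2\eta^2 .
\]
The second variation of \eqref{radenergy} is a positive multiple of
\begin{equation}\label{q0}
q_0(\varphi,\kappa)=\int_0^\infty\Big[\HH(\varphi)+8hK\eta\kappa+2\kappa'^2+\Big(2h^2+\frac{6K^2-2}{r^2}\Big)\kappa^2\Big]dr .
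\end{equation}

\begin{proof}[Proof of Proposition~\ref{exist}]
{\bf Step 1:} Minimization. The admissible class contains profiles of finite energy. We may assume $0\le K\le1$ along a minimizing sequence, since replacing $K$ by $\min(|K|,1)$ does not raise the energy. The sequence is bounded in $H^1_{\rm loc}(0,\infty)$, and $|f(r)-f_\infty|\le Cr^{-1/2}$ uniformly. As $V\ge0$, lower semicontinuity yields a minimizer.

Finite energy forces $K(0)=1$ and $K(\infty)=0$. The function $K$ is unconstrained, so it solves its equation. It is positive for $r>0$, since an interior zero would be a double zero.

{\bf Step 2:} The constraint is inactive. Fix $[r_1,r_2]\subset(0,\infty)$. On a polytope, the distance to the face $\{l=0\}$ is bounded by a multiple of $l$. So Lemma~\ref{coop}(b) gives $C>0$ such that
\begin{equation}\label{inward}
dl(\FF)\le Cl\qquad\text{on }[r_1,r_2]\times\Pi
\end{equation}
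for every defining function $l$. Let $g$ solve $-\Delta_rg+Cg=Cf-\FF(r,f)$, with $g=f$ at $r_1$ and $r_2$. Then $(-\Delta_r+C)\,l(g)\ge0$ for every $l$, and the maximum principle gives $g\in\Pi$. Minimality therefore implies
\[
\int_{r_1}^{r_2}\big[\langle f',g'-f'\rangle+\langle\FF(r,f),g-f\rangle\big]r^2dr\ge0 .
\]
Test the equation for $g$ with $g-f$ and subtract this inequality. We get $\int(|g'-f'|^2+C|g-f|^2)r^2dr\le0$. Hence $f=g$, and $f$ solves \eqref{radeq}.

By \eqref{inward} and the strong maximum principle, each $l(f)$ is positive or identically zero. The limit at infinity rules out the faces $h=0$, $u=L$ and $t=L$. The term $2K^2h/r^2$ rules out the face $t=h$, and also $h=3$ when $N=3$.

Let $N=5$. If $t\equiv5$ or $u\equiv2$, then $V_t\equiv0$ or $V_u\equiv0$, respectively. Since $V_{tu}>0$ for $h<t$, either identity implies the other. They then force $l_1=l_2=0$ at $f_\infty$, so that $m_3=m_8$. This is excluded by (H). If $N=3$ and $m_0\ne m_3$, then $V_t(h,3)\ne0$ for $h<3$, so $t\not\equiv3$.

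Thus $f(r)$ lies in the interior of $\Pi$ for all $r>0$. Consequently
\begin{equation}\label{radstable}
q_0\ge0\quad\text{on Lipschitz functions with compact support in }(0,\infty).
\end{equation}
We have $K<1$, since at an interior point with $K=1$ we would have $K''=h^2>0$. The solution is ordered, because $y_--z=\frac12(t-h)>0$ and $u-y_+=\frac16(10u-t-3h)>0$.

{\bf Step 3:} Regularity. The energy bound gives $(A,\Phi)\in H^1_{\rm loc}(\RR^3)$, and $\operatorname{div}A=0$. A point has zero capacity, so \eqref{eqns} holds weakly across the origin. In the Coulomb gauge this is a subcritical elliptic system, so $(A,\Phi)$ is smooth. In particular $f'=O(1)$ and $K'=O(r)$ near $0$. The equations also show that $A$, $F$ and $D\Phi$ are bounded.

{\bf Step 4:} Monotonicity. Differentiating \eqref{radeq} gives, for every test function $(\varphi,\kappa)$,
\begin{equation}\label{diffeq}
q_0\big((f',K'),(\varphi,\kappa)\big)+2\int_0^\infty\langle f',\varphi\rangle\,dr=\int_0^\infty\Big[\frac{4K^2h}r\,\eta-\frac{4K(1-K^2)}{r^3}\,\kappa\Big]dr .
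\end{equation}
As in \cite{ABM,AG}, we test with the parts that have the wrong sign. Put $v_i=\epsilon_i\min(\epsilon_if_i',0)$ and $k=\max(K',0)$, and take $(\varphi,\kappa)=\chi^2(v,k)$ with $\chi$ a cutoff. By Lemma~\ref{coop}(a) and $hK>0$, the terms that couple $(v,k)$ to $(f'-v,K'-k)$ are nonnegative. Therefore
\[
q_0(\chi v,\chi k)+\int_0^\infty\chi^2\Big[2|v|^2+\frac{4K(1-K^2)}{r^3}k\Big]dr\le\int_0^\infty\chi'^2\big(r^2|f'|^2+2K'^2\big)dr .
\]
Take $\chi=1$ on $[1/R,R]$, with the usual dyadic transitions. The right side tends to zero as $R\to\infty$, by Step~3 and finite energy. Now \eqref{radstable} gives $v=0$ and $k=0$.

By \eqref{diffeq}, each of $-K'$ and $\epsilon_if_i'$ is then a nonnegative supersolution of a scalar linear equation. None vanishes identically, by Step~2 and the boundary conditions. So all of them are positive.
\end{proof}

\section{The second variation}

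In this section (H) is not assumed, and $(A,\Phi)$ is any ordered solution. The form $Q$ is continuous on $H^1(\RR^3)$. It is therefore enough to consider smooth $X=(a,\psi)$ with compact support in $\RR^3\setminus\{0\}$. By subtracting a gauge mode, we may assume that $\psi$ commutes with $\Phi$.

Split matrices into blocks labeled $u$, $y$, $z$ as in \eqref{ansatz}. Constant gauge transformations which commute with the middle $SU(2)$ fix the monopole. Hence $Q$ is the sum of its restrictions to the following sectors.
\begin{enumerate}
\item The components of $a$ that are scalar on each diagonal block. Here $Q=\int|da|^2$.
\item The $uz$ block. Here $Q=\int|da|^2+(u-z)^2|a|^2$.
\item The traceless part of the $uu$ block, or \emph{color sector}. Here
\begin{equation}\label{color}
Q=\int|da|^2+|\nabla\psi|^2+\big(P''(u)+\lambda_1(S-30)\big)|\psi|^2 .
\end{equation}
\item The $yu$ and $yz$ blocks, whose columns we call \emph{doublets}.
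\item The \emph{core sector}, which consists of the middle $\mathfrak{su}(2)$ part of $a$ and the variations of $f$. These now depend on the angles as well as on $r$.
\end{enumerate}
Sectors 2 and 3 are absent for $N=3$. Below, $e_1,e_2$ is an oriented orthonormal frame of the unit sphere, and $\iint$ denotes integration with respect to $dr\,d\omega$.

\begin{lemma}\label{doublet}
On a doublet $a$ we have $Q\ge2\int\delta^2|a|^2$. Here $\delta=u-y_+$ for the $yu$ block and $\delta=y_--z$ for the $yz$ block.
\end{lemma}

\begin{proof}
We treat the $yu$ block. For the other, exchange the two eigenspaces of $\nn$. The one-form $a$ takes values in $\CC^2$, and \eqref{Q} becomes
\[
\tfrac12Q=\mathcal Y(a)+\int|(s+\tfrac12h\nn-u)a|^2,\qquad \mathcal Y(a)=\int|d_Aa|^2+\sum_{i,j=1}^3\operatorname{Re}\langle F_{ij}a_i,a_j\rangle .
\]

Put $\cc=-\nn\,d\nn$ and $\cc_j=\cc(e_j)$. These are Clifford multiplications: they are skew-Hermitian, $\cc_j^2=-1$, and they anticommute with each other and with $\nn$. We have $D=\nabla+\frac K2\cc$, where $\nabla=d-\frac12\cc$ is the spin connection of $S^2$. The Dirac operator $\DD=\sum\cc_j\nabla_{e_j}$ is self-adjoint, anticommutes with $\nn$, and has spectrum $\mathbb Z\setminus\{0\}$. Moreover,
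\[
F(\partial_r,e_j)=\tfrac12K'\cc_j,\qquad F(e_1,e_2)=\tfrac12(K^2-1)\cc_1\cc_2,\qquad d_A^*F=-\tfrac12h^2K\cc .
\]
Write $\mu(a)=\sum\cc_ja(e_j)$. Using $d_AD\xi=F\xi$ and integrating by parts, we find for any doublet $b$
\begin{equation}\label{bil}
\mathcal Y(b,D\xi)=\int\operatorname{Re}\langle b,(d_A^*F)\xi\rangle=\tfrac12\iint h^2K\operatorname{Re}\langle\mu(b),\xi\rangle .
\end{equation}

Since $0<K<1$, we can solve $(\DD-K)\xi=\mu(a)$ on each sphere. Then $\hat a=a-D\xi$ satisfies $\mu(\hat a)=0$, that is, $\hat a(e_2)=-\cc_1\cc_2\hat a(e_1)$. In $\mathcal Y(\hat a)$ the terms containing $K'$ vanish, and the other curvature term is $r^{-4}(1-K^2)|\hat a(e_1)|^2$. So $\mathcal Y(\hat a)\ge0$, and \eqref{bil} gives
\[
\mathcal Y(a)\ge\tfrac12\iint h^2K\big(2\operatorname{Re}\langle\DD\xi^-,\xi^+\rangle-K|\xi^+|^2-K|\xi^-|^2\big).
\]
Here $\pm$ denotes the components in the eigenspaces of $\nn$. The mass term is at least $\delta^2|a|^2+h^2|a^-|^2$, and
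\[
r^2|a^-|^2\ge\tfrac12|\mu(a)^+|^2=\tfrac12|\DD\xi^--K\xi^+|^2 .
\]
When we add these estimates, all terms containing $\xi^+$ cancel:
\[
\tfrac12Q\ge\int\delta^2|a|^2+\tfrac12\iint h^2\big(|\DD\xi^-|^2-K^2|\xi^-|^2\big)\ge\int\delta^2|a|^2 .\qedhere
\]
\end{proof}

We turn to the core sector. Identify $\mathfrak{su}(2)$ with $\RR^3=TS^2\oplus\RR\hat x$. Let $\nabla$ now be the Levi-Civita connection of $S^2$, and let $J$ be rotation by $\pi/2$. An $\mathfrak{su}(2)$ connection is described by the $TS^2$-valued form $w=D\hat x=W+R\,dr$ and by the connection $\nabla+\tilde\alpha J$ it induces on $TS^2$, where $\tilde\alpha=\alpha+\alpha_0dr$. The components of its curvature are
\[
d_\nabla w+\tilde\alpha\wedge Jw\qquad\text{and}\qquad d\tilde\alpha+w^1\wedge w^2-\mathrm{vol}_{S^2}.
\]
With $\curl W=(\nabla_1W)e_2-(\nabla_2W)e_1$, the energy is given by
\begin{equation}\label{full}
\begin{aligned}
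4E=\iint\Big\{&r^2|f'|^2+|\nabla f|^2+4r^2V(f)+h^2\big(|W|^2+r^2|R|^2\big)\\
&+|W'-\nabla R+\alpha_0JW-JR\otimes\alpha|^2+|\alpha'-\nabla\alpha_0+W^TJR|^2\\
&+r^{-2}|\curl W+\alpha_1JWe_2-\alpha_2JWe_1|^2+r^{-2}(\curl\alpha+\det W-1)^2\Big\}.
\end{aligned}
\end{equation}
The monopole has $W=KI$ and $R=\alpha=\alpha_0=0$.

Let $Y$ be a normalized real spherical harmonic of degree $j$. Put $\ell=j(j+1)$, $n=\ell-2$ and $\Sigma=\nabla^2Y+\frac\ell2YI$. Every perturbation is a sum of the modes
\[
\begin{array}{llllll}
\text{even:}&\delta f=\varphi Y,&\delta W=\kappa YI+\sigma\Sigma,&R=\rho\nabla Y,&\alpha=\beta J\nabla Y,&\alpha_0=0;\\[2pt]
\text{odd:}&\delta f=0,&\delta W=J(\kappa YI+\sigma\Sigma),&R=\rho J\nabla Y,&\alpha=-\beta\nabla Y,&\alpha_0=\gamma Y,
\end{array}
\]
whose amplitudes depend on $r$. There is no $\sigma$ for $j\le1$, and there are no $\rho,\beta$ for $j=0$. Different modes are orthogonal for $Q$. To expand \eqref{full}, we use
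\[
\int_{S^2}|\nabla Y|^2=\ell,\qquad \int_{S^2}|\Sigma|^2=\frac{\ell n}2,\qquad \curl(YI)=J\nabla Y,\qquad \curl\Sigma=\frac n2J\nabla Y,
\]
and $\curl(J\nabla Y)=-\ell Y$. The quadratic part of the curvature contributes
\[
2K'\big(\alpha_0\tr(J\,\delta W)-\alpha\cdot JR\big)-2r^{-2}(1-K^2)\det\delta W .
\]
Set $\varepsilon=1$, $\gamma=0$ for even modes and $\varepsilon=0$ for odd modes. We find that $2Q$ is the sum over all modes of
\begin{equation}\label{q}
q=p+\int_0^\infty\Big[h^2\Big(2\kappa^2+\frac{\ell n}2\sigma^2+\ell r^2\rho^2\Big)+\varepsilon\big(\HH(\varphi)+\ell|\varphi|^2+8hK\eta\kappa\big)\Big]dr,
\end{equation}
where the Yang--Mills part is
\begin{align*}
p=\int_0^\infty\Big\{&2\Big(\kappa'+\frac\ell2\rho+K\gamma\Big)^2+\frac{\ell n}2(\sigma'-\rho)^2+\ell(\beta'+\gamma+K\rho)^2-2\ell K'\beta\rho-4K'\gamma\kappa\\
&+\frac1{r^2}\Big[\ell\Big(\kappa+\frac n2\sigma-K\beta\Big)^2+(1-K^2)\Big(\frac{\ell n}2\sigma^2-2\kappa^2\Big)+\varepsilon(2K\kappa-\ell\beta)^2\Big]\Big\}dr .
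\end{align*}
We write $q_\ell$ for the even form. For $\ell=0$ it agrees with \eqref{q0}, and $q_2$ is the \emph{dipole form}.

For amplitudes $Z=(\kappa,\sigma,\rho,\beta,\gamma)$, put $G_\vartheta=(-\frac\ell2\vartheta,\vartheta,\vartheta',-K\vartheta,0)$. Substitution and the equation for $K$ give
\[
p(Z,G_\vartheta)=\ell\int\Big[\frac{K(1-K^2)}{r^2}\beta\vartheta-K'(\beta\vartheta)'\Big]dr=\ell\int h^2K\beta\vartheta\,dr .
\]
Hence, for both parities,
\begin{equation}\label{gauge}
p(Z+G_\vartheta)=p(Z)+\ell\int_0^\infty h^2\big(2K\beta\vartheta-K^2\vartheta^2\big)dr .
\end{equation}

\begin{lemma}\label{odd}
On every odd mode $q\ge0$, with equality only for the gauge modes $Z_\zeta=(K\zeta,0,0,\zeta,-\zeta')$.
\end{lemma}

\begin{proof}
The modes $Z_\zeta$ are rotations about the Higgs direction, and adding one does not change $q$. If $j=0$, we arrange $\kappa=0$ and obtain $q=2\int K^2\gamma^2dr$.

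If $j\ge1$, put $\vartheta=(K\beta-\kappa)/(\frac\ell2-K^2)$ and $\zeta=\beta+K\vartheta$. Then $Z-Z_\zeta=\hat Z+G_\vartheta$ with $\hat\kappa=\hat\beta=0$. Every term of $p(\hat Z)$ is nonnegative, and \eqref{gauge} gives
\[
q=p(\hat Z)+\int_0^\infty h^2\Big[\ell\Big(\frac\ell2-K^2\Big)\vartheta^2+\frac{\ell n}2\sigma^2+\ell r^2\rho^2\Big]dr\ge0 .
\]
Equality forces $\vartheta=\sigma=\rho=0$, and then $\hat\gamma=0$.
\end{proof}

\begin{lemma}\label{high}
Let $j\ge2$ and $b=\sqrt{\ell/2}$. Then $q_\ell(\varphi,\kappa,\sigma,\rho,\beta)\ge q_2(\varphi,\kappa/b,b\rho,b\beta)$, with equality only if all amplitudes vanish.
\end{lemma}

\begin{proof}
Put $k=\kappa+\frac\ell2\sigma$. We claim that the difference of the two forms is the integral of
\begin{equation}\label{rem}
\begin{aligned}
&n|\varphi|^2+8\Big(1-\frac1b\Big)hK\eta\kappa+\frac{2n}\ell h^2\kappa^2+\frac{2n}\ell\Big(\kappa'+\frac\ell2\rho\Big)^2+\frac{\ell n}2\big[h^2\sigma^2+(\sigma'-\rho)^2\big]\\
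&\qquad+\frac n{r^2}\Big[\ell\Big(\beta+K\sigma-\frac{3K}\ell k\Big)^2+\Big(1-\frac{3K^2}\ell\Big)k^2\Big].
\end{aligned}
\end{equation}
The first line is immediate from \eqref{q}. For the second, the coefficient of $r^{-2}$ in $p$ is
\[
(n+6K^2)\kappa^2-6\ell K\kappa\beta+\ell(\ell+K^2)\beta^2+\ell n\Big[\kappa\sigma-K\beta\sigma+\frac{\ell-2K^2}4\sigma^2\Big],
\]
while the corresponding coefficient for $q_2(\varphi,\kappa/b,b\rho,b\beta)$ is
\[
\frac{12K^2}\ell\kappa^2-12K\kappa\beta+\ell(2+K^2)\beta^2 .
\]
Subtracting gives the second line of \eqref{rem}.

The first three terms of \eqref{rem} are positive definite in $(\varphi,\kappa)$. Indeed $n=2(b^2-1)$, so the discriminant condition $16(1-1/b)^2K^2<2n^2/\ell$ reduces to $2K<b+1$, which holds. The other terms are nonnegative because $\ell\ge6$. If they all vanish, so do $\sigma$, $\rho$ and $\beta$.
\end{proof}

Together these lemmas prove the following reduction, for every potential.

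\begin{prop}\label{reduction}
An ordered solution is linearly stable if and only if $q_0$, $q_2$ and (for $N=5$) the color form \eqref{color} are nonnegative.
\end{prop}

\section{Stability}

We now assume (H) and return to the solution of Proposition~\ref{exist}. We use the ground state representation for systems. Let
\[
\mathcal B(v)=\int\Big[\sum_i\big(a_iv_i'^2+d_iv_i^2\big)+\sum_{i<j}c_{ij}v_iv_j\Big]dr,
\]
and let $T$ solve the Euler--Lagrange equations of $\mathcal B$, with no component vanishing anywhere. Testing the $i$-th equation with $v_i^2/T_i$ gives, for compactly supported $v$,
\begin{equation}\label{picone}
\mathcal B(v)=\int\Big[\sum_ia_iT_i^2\Big(\Big(\frac{v_i}{T_i}\Big)'\Big)^2-\frac12\sum_{i<j}c_{ij}T_iT_j\Big(\frac{v_i}{T_i}-\frac{v_j}{T_j}\Big)^2\Big]dr .
\end{equation}

\begin{lemma}\label{dipole}
The dipole form $q_2$ is nonnegative.
\end{lemma}

\begin{proof}
Given $\vartheta\in C_c^\infty(0,\infty)$, write $\kappa=\hat\kappa-\vartheta$, $\rho=\hat\rho+\vartheta'$ and $\beta=\hat\beta-K\vartheta$. Introduce the gauge-fixing expression
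\[
\Gamma=(r^2\hat\rho)'+\hat\kappa+K\hat\beta+r^2h^2\vartheta .
\]
By \eqref{q} and \eqref{gauge},
\begin{align*}
\tfrac12q_2=\int_0^\infty\Big\{&\tfrac12\HH(\varphi)+|\varphi|^2+4hK\eta(\hat\kappa-\vartheta)+(\hat\kappa'+\hat\rho)^2+(\hat\beta'+K\hat\rho)^2-2K'\hat\beta\hat\rho\\
&+h^2\big[(\hat\kappa-\vartheta)^2+r^2(\hat\rho+\vartheta')^2+2K\hat\beta\vartheta-K^2\vartheta^2\big]\\
&+r^{-2}\big[3K^2\hat\kappa^2-6K\hat\kappa\hat\beta+(2+K^2)\hat\beta^2\big]\Big\}dr .
\end{align*}
Add $\int\Gamma^2r^{-2}dr$ and integrate by parts the cross terms containing $(r^2\hat\rho)'$. All couplings through derivatives cancel, and we obtain
\begin{equation}\label{fixed}
\begin{aligned}
\tfrac12q_2+\int_0^\infty\frac{\Gamma^2}{r^2}dr=\int_0^\infty\Big\{&\tfrac12\HH(\varphi)+|\varphi|^2+\hat\kappa'^2+\hat\beta'^2+\frac{((r^2\hat\rho)')^2}{r^2}+r^2h^2\vartheta'^2\\
&+\Big(h^2+\frac{1+3K^2}{r^2}\Big)\hat\kappa^2+\frac{2(1+K^2)}{r^2}\hat\beta^2\\
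&+(1+K^2+r^2h^2)\hat\rho^2+h^2(1-K^2+r^2h^2)\vartheta^2+4\,\mathcal C\Big\}dr,
\end{aligned}
\end{equation}
where
\[
\mathcal C=hK\eta\hat\kappa-hK\eta\vartheta+\frac{\hat\kappa\hat\rho}r+\Big(\frac Kr-K'\Big)\hat\rho\hat\beta-\frac K{r^2}\hat\kappa\hat\beta-r^2hh'\hat\rho\vartheta+Kh^2\hat\beta\vartheta .
\]

The translation mode has amplitudes
\begin{equation}\label{T}
\varphi=f',\qquad\hat\kappa=K',\qquad\hat\rho=-\frac{K'}r,\qquad\hat\beta=\frac{K^2-1}r,\qquad\vartheta=\frac Kr .
\end{equation}
They solve the Euler--Lagrange equations of the right side of \eqref{fixed}. Indeed, after substitution the equation for $\varphi$ is the derivative of the equation for $f$ in \eqref{radeq}. The equations for $\hat\kappa$ and $\hat\rho$ are multiples of the derivative of the equation for $K$. Those for $\hat\beta$ and $\vartheta$ are multiples of the equation for $K$ itself.

By Proposition~\ref{exist}, the components $\eta,\hat\kappa,\hat\rho,\hat\beta,\vartheta$ of \eqref{T} have signs $+,-,+,-,+$. So each of the seven terms of $\mathcal C$ is negative on \eqref{T}. The remaining off-diagonal terms are in $\HH$, and $V_{ij}f_i'f_j'<0$ by Lemma~\ref{coop}(a). Apply \eqref{picone}, with $r^2\hat\rho$ as a variable in place of $\hat\rho$. It shows that \eqref{fixed} is a sum of squares, for every choice of $\vartheta$.

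Finally, in the original amplitudes,
\[
\frac\Gamma r=\frac{(r^2\rho)'+\kappa+K\beta}r+\Big(-\partial_r^2+\frac{1+K^2}{r^2}+h^2\Big)(r\vartheta).
\]
The operator on the right is essentially self-adjoint on $C_c^\infty(0,\infty)$, because its potential exceeds $\frac34r^{-2}$ \cite[Theorems X.8 and X.10]{RS}. It is also bounded below by a positive constant. Its range on $C_c^\infty(0,\infty)$ is therefore dense in $L^2(dr)$. So $\int\Gamma^2r^{-2}dr$ can be made arbitrarily small, and $q_2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
By Proposition~\ref{reduction}, \eqref{radstable} and Lemma~\ref{dipole}, only the color sector remains for part (i). The positive function $g=u-z$ satisfies
\[
\Delta g=\Big[\frac{P'(u)-P'(z)}{u-z}+\lambda_1(S-30)\Big]g .
\]
Hence \eqref{color} equals
\begin{equation}\label{color2}
\int|da|^2+g^2|\nabla(\psi/g)|^2+\lambda_2\,g\,(2u+z+1-\nu)|\psi|^2 .
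\end{equation}
On $\Pi$ we have $2u+z=\frac13(4u-t)\ge1$, and $\nu\le1$. So the last coefficient is positive, and (i) follows.

For (ii), let $X$ be smooth with $Q(X)=0$. Choose radial cutoffs $\chi_k$ whose plateaus exhaust $\RR^3\setminus\{0\}$, with $\chi_kX\to X$ in $H^1$. Then $Q(\chi_kX)\to0$. Each sector and each mode makes a nonnegative contribution, so each contribution tends to zero.

The lower bounds of Section~3 and \eqref{color2} are local in $r$, so their integrands vanish for $X$. After passing to the gauge $[\psi,\Phi]=0$, we conclude the following. The $uz$ block, the doublets, the color part of $\psi$ and the even modes with $j\ge2$ all vanish. The components of $a$ in sectors 1 and 3 are closed, hence exact. The odd modes form the gauge mode with parameter $-\tr(J\,\delta W)/2K$.

It remains to consider an even mode with $j=1$. For each $\chi_kX$ choose $\vartheta_k$ so that $\int\Gamma^2r^{-2}dr\to0$. Then every square in the representation \eqref{picone} of \eqref{fixed} tends to zero. The gradient term for $\eta$ shows that $\eta/h'$ is constant.

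The modes $T_e$ lie in $L^2$ and solve an elliptic system with bounded coefficients, so they belong to $H^1$. We may thus subtract one from $X$, keeping $Q(X)=0$, so that $\eta=0$ in all three modes with $j=1$. Now repeat the argument. Every amplitude is joined to $\eta$ by a chain of nonzero couplings. Hence $\varphi=0$, and $\hat\kappa_k,\hat\rho_k,\hat\beta_k,\vartheta_k\to0$ in $L^2_{\rm loc}$. It follows that $\kappa=\rho=\beta=0$. Only the even mode with $j=0$ is left, and it is a variation of $(K,f)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AU} A. Ach\'ucarro and J. Urrestilla, The (in)stability of global monopoles revisited, arXiv:hep-ph/0003145.
\bibitem{ABM} S. Alama, L. Bronsard and P. Mironescu, On the structure of fractional degree vortices in a spinor Ginzburg--Landau model, J. Funct. Anal. 256 (2009).
\bibitem{AG} S. Alama and Q. Gao, Symmetric vortices for two-component Ginzburg--Landau systems, J. Differential Equations 255 (2013).
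\bibitem{AD} G. Androulakis and S. Dostoglou, On the stability of monopole solutions, Nonlinearity 11 (1998).
\bibitem{Ba} J. Baacke, Fluctuations and stability of the 't~Hooft--Polyakov monopole, Z. Phys. C 53 (1992), 399--401.
\bibitem{Bad} M. Badran, Nonabelian Higgs fields from minimal submanifolds, arXiv:2610.35837.
\bibitem{BN} R. A. Brandt and F. Neri, Stability analysis for singular non-abelian magnetic monopoles, Nucl. Phys. B 161 (1979).
\bibitem{BH} Y. Brihaye and B. Hartmann, $SU(5)$ monopoles and non-abelian black holes, arXiv:hep-th/0211066.
\bibitem{COFN} E. Corrigan, D. I. Olive, D. B. Fairlie and J. Nuyts, Magnetic monopoles in $SU(3)$ gauge theories, Nucl. Phys. B 106 (1976).
\bibitem{DT} C. P. Dokos and T. N. Tomaras, Monopoles and dyons in the $SU(5)$ model, Phys. Rev. D 21 (1980).
\bibitem{GH} C. L. Gardner and J. A. Harvey, Stability of $SU(5)$ monopoles, Phys. Rev. Lett. 52 (1984).
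\bibitem{GS} S. Gustafson and I. M. Sigal, The stability of magnetic vortices, Comm. Math. Phys. 212 (2000).
\bibitem{Li} L.-F. Li, Group theory of the spontaneously broken gauge symmetries, Phys. Rev. D 9 (1974).
\bibitem{Mi} P. Mironescu, On the stability of radial solutions of the Ginzburg--Landau equation, J. Funct. Anal. 130 (1995).
\bibitem{RS} M. Reed and B. Simon, Methods of Modern Mathematical Physics II, Academic Press, 1975.
\bibitem{St} D. Stuart, The geodesic approximation for the Yang--Mills--Higgs equations, Comm. Math. Phys. 166 (1994).
\bibitem{ZHR} P.-M. Zhang, P. A. Horv\'athy and J. Rawnsley, Topology, and (in)stability of non-Abelian monopoles, arXiv:1102.1940.
\end{thebibliography}

\end{document}
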